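# Exact Limits on Processing Information by Punctuated Spin Superradiance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The burst trains that $N$ relaxing spins 1/2 can radiate are determined, with every spin Hamiltonian allowed as a control. Under pure dephasing, a coherence intensity $y(t)$ can be obtained from the polarization $r_0$ only if $y(t)+2\gamma_2\int_0^t y\,dt'\le r_0^2$, and a uniform field produces it whenever the inequality is strict. Hence no interaction or entanglement can lengthen the message. Spin-lattice relaxation and spontaneous bursts are included, and the highest bit rate of a burst code is found asymptotically.

---

A polarized spin sample coupled to a resonant circuit radiates collectively [1,2]. One inversion yields one burst, while steady pumping yields a periodic train. Yukalov and Yukalova [3,4] proposed a third regime, *punctuated spin superradiance*, in which the sample is inverted again after each burst, at chosen moments, so that the train carries a message. The moment of emission has since been controlled experimentally, by storing and triggering an inverted spin ensemble [5] and by triggering periodic optical superradiance [6]. These works show that particular trains can be made. They leave open which trains are possible, how long a message can be, and whether better control would lengthen it.

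For one spin, such questions are answered by the Bloch equations. Holding coherence against dephasing uses up purity in a finite time [7], and relaxation limits the signal per unit time [8]. These results extend directly only to identical uncorrelated spins, whereas dipolar forces or entangling gates can move polarization into correlations and back. Many-body bounds on superradiance restrict the emission rate at one instant [9,10]. Recent entropy estimates for dephasing concern the contraction of coherence [11] and the cost of stationary order under local Hamiltonians [12]. To our knowledge, the time-integrated intensity under arbitrary interactions has not been determined.

Here we determine it. We prove a sharp inequality for the entropy production of correlated spins and derive from it a bound valid for every Hamiltonian and every $N$. We then construct a uniform field that attains the bound, which gives the largest number of bursts and the highest bit rate. Finally, we extend the bound to spontaneous bursts, whose phase is random.

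Consider $N$ spins 1/2 with Pauli operators $X_i,Y_i,Z_i$ and total spin $\mathbf S$. With $\hbar=1$ and $\mathcal L[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, their state obeys

$$
\dot\rho=-i[\hat H(t),\rho]+\sum_i\Big(\frac{\gamma_\varphi}{2}\mathcal L[Z_i]+\gamma_1\frac{1+\sigma}{2}\mathcal L[S_i^+]+\gamma_1\frac{1-\sigma}{2}\mathcal L[S_i^-]\Big)\rho+\Gamma\mathcal L[S^-]\rho . \tag{1}
$$

The longitudinal width is $\gamma_1$, the transverse width is $\gamma_2=\gamma_\varphi+\gamma_1/2$, and $\sigma$ is the stationary polarization. We write $\zeta=|\sigma|\le1$. The Hamiltonian is *any* piecewise continuous Hermitian operator on the $N$ spins. It may contain dipolar terms, inverting pulses, many-spin gates, or a realization of random local fields.

The resonator can be treated in two ways. If it is a classical circuit, as in Ref. [3], its feedback field is part of $\hat H(t)$ and $\Gamma=0$. If it is an overdamped quantum mode, then $\Gamma=2g\gamma_2/N$, where $g$ is the coupling parameter of Ref. [3]. We use the quantities

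$$
x=\frac2N\langle S^-\rangle,\qquad y=|x|^2,\qquad z=\frac2N\langle S^z\rangle,\qquad I=\frac4{N^2}\langle S^+S^-\rangle\ge y . \tag{2}
$$

Thus $y$ is the coherence intensity and $I$ the total intensity. In the derivations we take $\rho$ strictly positive, a property that Eq. (1) preserves. The integrated bounds extend to all initial states by continuity.

Let $\mathcal S$ be the von Neumann entropy, $K(r)=\operatorname{artanh}r$, and $\phi(r)=\int_0^rK(u)\,du$. A spin with polarization $r$ has entropy $\ln2-\phi(r)$. For an arbitrary state we define the *stored polarization* $r\in[0,1]$ by

$$
\phi(r)=h\equiv\ln2-\mathcal S(\rho)/N . \tag{3}
$$

No Hamiltonian changes $r$. For identical uncorrelated spins it is the length of the Bloch vector. In general $y+z^2\le r^2$, by subadditivity and concavity of entropy. Regarding $V=r^2/2$ as a function of $h$, we find

$$
w(h)\equiv V'(h)=\frac rK,\qquad w'(h)=-\frac{\sinh2K-2K}{2K^3}. \tag{4}
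$$

The last fraction is a power series in $K^2$ with positive coefficients and constant term $2/3$. Hence $w$ is decreasing and concave, with $w\le1$ and $w'\le-2/3$.

Dephasing raises the entropy at the rate $N\gamma_\varphi E$, where

$$
E=\frac1N\sum_iE_i,\qquad E_i=\frac12D(\rho\,\|\,Z_i\rho Z_i),
$$

and $D$ is the relative entropy. Our central result is that every state of $N$ spins satisfies

$$
y\le w(h)\,E . \tag{5}
$$

Identical uncorrelated spins give equality, whatever their direction and polarization. So, at given entropy and coherence intensity, correlations cannot slow the production of entropy. Nonlinear inequalities of this kind are known for bit flips [13] and, in a quadratic form, for qubit depolarization [14]. As in Ref. [15], we treat one site first and then use a chain rule.

Take one spin, with components $x_1,z_1$ and operator $Z$, correlated in any way with other spins. Put

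$$
\rho_d=\tfrac12(\rho+Z\rho Z),\qquad \rho_c=\tfrac12(\rho-Z\rho Z),\qquad \psi(u)=\|u\rho_d+\rho_c\|_1\ge u ,
$$

where $0\le u\le1$. The coherence of this spin is $C_1=D(\rho\|\rho_d)=\mathcal S(\rho_d)-\mathcal S(\rho)$. We use Frenkel's formula [16], valid for any two states,

$$
D(\rho\|\rho')=\int_{-\infty}^{\infty}\frac{\operatorname{Tr}[(1-t)\rho+t\rho']_-}{|t|(t-1)^2}\,dt ,
$$

in which $[\cdot]_-\ge0$ is the negative part. For $\rho'=\rho_d$ and $\rho'=Z\rho Z$, the matrix in brackets is $\rho_d+v\rho_c$, with $v=1-t$ and $v=1-2t$, respectively. It is positive for $|v|\le1$. For $|v|=1/u>1$, its negative part has trace $[\psi(u)-u]/2u$ for either sign of $v$, since conjugation by $Z$ reverses $\rho_c$. Adding the contributions of $\pm v$ gives

$$
C_1=\int_0^1\frac{\psi(u)-u}{1-u^2}\,du,\qquad E_1=\int_0^1\frac{2[\psi(u)-u]}{(1-u^2)^2}\,du . \tag{6}
$$

The key property is that *the function $\chi(u)=\psi(u)^2-u^2z_1^2$ is nondecreasing*. To see this, split $M=u\rho_d+\rho_c=M_+-M_-$ into its positive and negative parts. Let $P_\pm$ be the corresponding complementary projectors, with any kernel assigned to $P_+$. Set $Q=P_+-P_-$ and $Z_\pm=P_\pm ZP_\pm$. Since $Z^2=1$, we have $P_\pm(Q+ZQZ)P_\pm=\pm2Z_\pm^2$. Together with $u\rho_d=(M+ZMZ)/2$, this yields

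$$
u\operatorname{Tr}Q\rho_d=\operatorname{Tr}M_+Z_+^2+\operatorname{Tr}M_-Z_-^2,\qquad
uz_1=\operatorname{Tr}M_+Z_+-\operatorname{Tr}M_-Z_- .
$$

The Cauchy–Schwarz inequality then gives $u^2z_1^2\le\psi(u)\,u\operatorname{Tr}Q\rho_d$. For $u'>u$ we also have

$$
\psi(u')\ge\operatorname{Tr}Q(u'\rho_d+\rho_c)=\psi(u)+(u'-u)\operatorname{Tr}Q\rho_d .
$$

The right derivative of the convex function $\psi$ therefore obeys $\psi\psi'\ge uz_1^2$, which proves the property. Its end values are $\chi(0)=\|\rho_c\|_1^2\ge|x_1|^2$ and $\chi(1)=1-z_1^2$.

Now compare with an isolated spin having the same $z_1$ and a transverse polarization $a$. With $r_a^2=a^2+z_1^2$, direct evaluation gives

$$
\psi_a(u)=\max\Big\{u,\sqrt{u^2z_1^2+a^2}\Big\},\qquad C_a=\phi(r_a)-\phi(z_1),\qquad E_a=\frac{a^2K(r_a)}{r_a}.
$$

The bounds on $\chi$ place $\psi$ between the functions $\psi_a$ with $a=|x_1|$ and $a=\sqrt{1-z_1^2}$. Hence some $a\ge|x_1|$ has $C_a=C_1$. This $a$ is below its upper limit, because $\psi(u)=u$ near $u=1$ for a strictly positive state.

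Where $\chi\le a^2$ we have $\psi\le\psi_a$, and where $\chi>a^2$ we have $\psi\ge\psi_a$. Since $\chi$ is monotone, $\psi-\psi_a$ is nonpositive below some $u_0<1$ and nonnegative above it. The ratio of the two weights in Eq. (6) is $2/(1-u^2)$, which increases. Therefore

$$
E_1-E_a\ge\frac{2}{1-u_0^2}\,(C_1-C_a)=0 .
$$

We have obtained

$$
|x_1|^2\le w(h_1)E_1,\qquad h_1\equiv\phi(z_1)+C_1\le\ln2,\qquad 2C_1\le E_1 , \tag{7}
$$

the last inequality being immediate from Eq. (6).

To pass to $N$ spins, imagine that $Z_1,\dots,Z_{i-1}$ are measured, with outcomes $s$, leaving the state $\rho_s$ of spins $i,\dots,N$. Apply Eq. (7) to spin $i$ in this state, and call the resulting quantities $x_s,z_s,C_s,E_s,h_s$. An overbar will denote the average over $s$ and over $i$.

Dephasing spin $i$ makes $\rho_s$ block diagonal, so that

$$
\mathcal S(\rho_s)+C_s=\ln2-\phi(z_s)+\sum_{s_i}p(s_i|s)\,\mathcal S(\rho_{ss_i}).
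$$

Averaged over $s$ and summed over $i$, this telescopes to $\overline{h_s}=h$. Also $\overline{x_s}=x$. Monotonicity of relative entropy under measurement of the other spins [17] gives $\overline{E_s}\le E$. By the Cauchy–Schwarz inequality and the concavity of $w$,

$$
|x|^2\le\Big(\overline{\sqrt{w(h_s)E_s}}\Big)^2\le\overline{w(h_s)}\;\overline{E_s}\le w(h)E .
$$

This proves Eq. (5).

It remains to find how much entropy the other terms of Eq. (1) can remove. For a jump operator $L$, in the eigenbasis of $\rho$ with eigenvalues $p_j$, the entropy rate is

$$
\sum_{jk}|L_{jk}|^2p_k\ln(p_k/p_j)\ge\sum_{jk}|L_{jk}|^2(p_k-p_j)=\langle[L^\dagger,L]\rangle ,
$$

a known estimate [18]. For $L=S^-$ the right side is $Nz\ge-N$. The resonator thus raises $h$ at a rate of at most $\Gamma$.

Spin-lattice relaxation of spin $i$ commutes with the map $\rho\to\rho_d$ for that spin and so cannot increase $D(\rho\|\rho_d)$. Hence it raises the entropy of $\rho$ at least as fast as that of $\rho_d$. Further, the entropy gained under a channel on one spin equals minus the entropy of the channel's environment conditioned on all the spins. By strong subadditivity [19], this gain can only fall when the other spins are measured or discarded. Measuring the earlier spins and discarding the later ones leaves a classical two-level problem. The entropy rate per spin is therefore at least

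$$
\gamma_1\overline{K(z_s)(z_s-\sigma)}\ge\gamma_1\overline{G(\phi(z_s))},\qquad G(h)\equiv K(r)(r-\zeta).
$$

The function $G$ is convex. Indeed,

$$
G'(h)=1+\frac{r-\zeta}{K(1-r^2)},
$$

and the $r$-derivative of this has the sign of $K(1-r^2)-(r-\zeta)(1-2rK)$. That expression is affine in $\zeta$. It equals $K(1+r^2)-r>0$ at $\zeta=0$ and $(1-r)[1+K(1-r)]>0$ at $\zeta=1$.

Define $r_*\le r$ by $\phi(r_*)=\overline{\phi(z_s)}=h-\overline{C_s}$. Jensen's inequality then gives the entropy balance

$$
\dot h\le-\gamma_\varphi E+\gamma_1K(r_*)(\zeta-r_*)+\Gamma . \tag{8}
$$

Multiply Eq. (8) by $w(h)$ and use Eq. (5). Since $w(h)K(r_*)\le r_*$ and $r_*(\zeta-r_*)\le\sigma^2/4$, integration yields the *coherence budget*

$$
\gamma_\varphi\int_0^Ty\,dt\le\frac{r_0^2-r(T)^2}{2}+\Big(\frac{\gamma_1\sigma^2}{4}+\Gamma\Big)T , \tag{9}
$$

where $r_0=r(0)$. It holds for all $N$, all initial states, and all Hamiltonians. The nonlinearity of Eq. (5) is essential here. The linear estimate $y\le E$ would put $\phi(r_0)$ in place of $r_0^2/2$, leaving room at $r_0=1$ for many-body control to gain a factor $2\ln2$.

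A local form of the budget follows from $G(h-\overline{C_s})\ge G(h)-G'(h)\overline{C_s}$ and $0\le2\overline{C_s}\le E$. Whenever $\gamma_2\ge b\gamma_1$,

$$
\frac{dr^2}{dt}\le-2(\gamma_2-b\gamma_1)y+2\gamma_1(\zeta r-r^2)+2\Gamma,\qquad b=1+\frac{\max(r-\zeta,0)}{2K(r)(1-r^2)} . \tag{10}
$$

In the case $\sigma=-1$ considered in Ref. [3], one has $b=1$.

We next show that a uniform field attains these bounds, by inverting the Bloch equations as in tracking control [7]. Let $\Gamma=0$, and let the spins start uncorrelated, each with polarization $r_0$. In a total field $\boldsymbol\Omega(t)$ they remain uncorrelated, and their Bloch vector obeys exactly

$$
\dot{\mathbf m}=\boldsymbol\Omega\times\mathbf m+\mathbf F,\qquad \mathbf F=-\big(\gamma_2m_x,\ \gamma_2m_y,\ \gamma_1(m_z-\sigma)\big).
$$

Prescribe any continuous, piecewise smooth amplitude $x(t)$, and solve

$$
\dot q=-2(\gamma_2-\gamma_1)y+2\gamma_1\big(\zeta\sqrt{q-y}-q\big),\qquad q(0)=r_0^2 . \tag{11}
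$$

As long as $q>y$, define $\mathbf m$ by $m_x-im_y=x$ and $m_z=\pm\sqrt{q-y}$, taking the sign of $\sigma$. An initial rotation sets $\mathbf m(0)$. Equation (11) states that $\mathbf m\cdot(\dot{\mathbf m}-\mathbf F)=0$. Consequently the field

$$
\boldsymbol\Omega=\mathbf m\times(\dot{\mathbf m}-\mathbf F)/q \tag{12}
$$

produces exactly the prescribed amplitude. The feedback field is known in advance from $x(t)$ through the circuit equation, and the field to be applied is Eq. (12) minus this feedback.

For $\Gamma=2g\gamma_2/N$, the collective term acts at large $N$ as a feedback field of strength $g\gamma_2|x|$, which is subtracted in the same way. This follows from the usual mean-field estimate [20]. On quadratic polynomials in $2\mathbf S/N$, the generator differs from the classical drift by $O(1/N)$. Hence $e=\langle|2\mathbf S/N-\mathbf m|^2\rangle$ obeys $\dot e\le\text{const}\cdot(e+1/N)$, and both $y$ and $I$ converge to the prescribed profile on every fixed interval.

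For $\gamma_1=\Gamma=0$, Eqs. (9) and (11), together with $y\le r^2$, give a *criterion of realizability*. A profile can be produced by some Hamiltonian only if

$$
y(t)+2\gamma_2\int_0^ty(t')\,dt'\le r_0^2\quad\text{for all }t . \tag{13}
$$

A profile of the above regularity is produced by a uniform field if the inequality is strict. With relaxation and $b=1$, the right sides of the necessary condition (10) and the sufficient condition (11) differ by at most $2\gamma_1\sqrt y$. This difference vanishes between bursts.

Consider a message of nonoverlapping identical bursts, each of height $y_p$ and area $A=\gamma_2\int y\,dt$. By Eq. (13), $n$ bursts require $y_p+2(n-1)A\le r_0^2$. They can be placed at arbitrary times if $y_p+2nA<r_0^2$. The largest number of bursts is therefore

$$
n_{\max}=\frac{r_0^2-y_p}{2A}+\theta,\qquad|\theta|\le1 . \tag{14}
$$

This may be compared with the free bursts of Ref. [3]. There, when the seed and $\gamma_1$ are neglected, a burst starting from the polarization $z$ has height $(z-1/g)^2$ and area $2(z-1/g)/g$, and it lowers $|z|$ by $2/g$. To leading order in $1/g$, the areas add up to $r_0^2/2$. Repeated inversion thus exhausts the budget, and no Hamiltonian can exceed its total area. Its bursts fade, however, and only about $g(r_0-\sqrt{y_p})/2$ of them reach the height $y_p$. With driven bursts of the same shape as the last of these, Eq. (14) gives more by the factor $(r_0+\sqrt{y_p})/(2\sqrt{y_p})$.

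Unlimited repetition is possible only through relaxation. Let $\Gamma=0$ and $\sigma\neq0$, and divide time into slots of length $\tau$, each empty or containing one standard burst. Define the bit rate $\mathcal C$ as the growth rate of the binary logarithm of the number of realizable words. Put

$$
\nu=\frac{\gamma_1\sigma^2}{4A}.
$$

By Eq. (9), the fraction of occupied slots in a long word is asymptotically at most $\nu\tau\gamma_2/\gamma_\varphi$. We assume this is below $1/2$.

For a matching code, take blocks of $\Theta/\tau$ slots with $\eta=2\gamma_1\Theta<1$. Place $n=\lfloor(1-\eta^2)(1-\nu\tau)\nu\Theta\rfloor$ bursts anywhere in each block. Assume $r_0\ge\zeta/2$ and $y_p<(1-\eta)\sigma^2/4$. Equation (11) can be written as

$$
\dot q=-2\gamma_2y+2\gamma_1\Big[\frac{\sigma^2}4-\Big(\sqrt{q-y}-\frac\zeta2\Big)^2\Big].
$$

Start a block at $q=\sigma^2/4$. The square bracket lies between $0$ and $\sigma^2/4$ while $0\le q-y\le\sigma^2$, and $2nA\le\eta\sigma^2/4$. So $q$ stays between $(1\pm\eta)\sigma^2/4$, and in particular above $y_p$.

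In the empty slots the bracket is at least $(1-\eta^2)\sigma^2/4$. These slots fill at least the fraction $1-\nu\tau$ of the block, which restores the loss $2nA$. The block therefore ends with $q\ge\sigma^2/4$. Solutions of Eq. (11) are ordered by their initial values, so any sequence of blocks can be sent. With $H_2$ the binary entropy in bits,

$$
\frac1\Theta\log_2\binom{\Theta/\tau}{n}\le\mathcal C\le\frac1\tau H_2\Big(\frac{\nu\tau\gamma_2}{\gamma_\varphi}\Big). \tag{15}
$$

Let $A/\sigma^2$, $\nu\tau$, and $\gamma_1/\gamma_2$ tend to zero, with $y_p/\sigma^2$ bounded by a constant below $1/4$. Choosing $\eta\sim(A/\sigma^2)^{1/3}$ makes $\nu\Theta=\eta\sigma^2/8A$ large, and the two bounds meet:

$$
\mathcal C=[1+o(1)]\,\nu\log_2\frac1{\nu\tau}. \tag{16}
$$

This is the highest rate of the burst code over all spin Hamiltonians.

A *spontaneous burst* triggered by quantum noise has a random phase, so that $y$ may vanish while $I$ is of order one. The state may also be a mixture of branches with very different entropies. We now show that the budget limits $I$ as well.

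Take an integer $1\le k\le N/32$ and put $\delta=\sqrt{8k/N}\le1/2$. Continue $V$ to negative arguments by $V(h)=h-h^2/3$, which keeps $w=V'$ concave and $w'\le-2/3$. Define $f(\rho)=V(h(\rho)-\delta)$ and its lower convex envelope

$$
\mathcal V(\rho)=\min\Big\{\sum_\alpha p_\alpha f(\mu_\alpha):\ \rho=\sum_\alpha p_\alpha\mu_\alpha\Big\},
$$

where the $\mu_\alpha$ are states. By compactness, the minimum is attained with finitely many terms.

At a strictly positive $\rho$, the convex function $\mathcal V$ has a supporting affine function. It lies below $f$ and touches $f$ at each component $\mu$ of a minimizing decomposition. Each such $\mu$ is strictly positive, since $f$ falls with infinite slope on moving inward from a singular state. Write $h=h(\mu)$ and $w_\delta=w(h-\delta)\le4/3$. For any state $\mu'$ with $h'=h(\mu')$, tangency and $V''\le-2/3$ give

$$
\frac{w_\delta}{N}\operatorname{Tr}(\mu'-\mu)\ln\mu\le f(\mu')-f(\mu)\le w_\delta(h'-h)-\frac{(h'-h)^2}{3}.
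$$

Since $N(h'-h)=D(\mu'\|\mu)+\operatorname{Tr}(\mu'-\mu)\ln\mu$, it follows that

$$
(h'-h)^2\le4D(\mu'\|\mu)/N . \tag{17}
$$

To fix the phase, we condition on a small sample of spins, as in de Finetti arguments [21]. Choose $k$ spins of $\mu$ uniformly at random. Measure each with the four effects $(1\pm X)/4$ and $(1\pm Y)/4$, recording the corresponding unit vector $\mathbf e_j$. For a given sample, let outcome $\beta$ have effect $\Pi_\beta$ and probability $p_\beta$. Replace the measured spins by spins pointing up, and let $x_\beta,h_\beta,E_\beta$ refer to the resulting state. Equation (5) extends to this state by continuity, and $E_\beta$ averages to at most $E(\mu)$.

This state has the same entropy as $\mu'=\mu^{1/2}\Pi_\beta\mu^{1/2}/p_\beta$. Because $\mu'\le\mu/p_\beta$, we have $D(\mu'\|\mu)\le\ln(1/p_\beta)$. By Eq. (17), every outcome with $h_\beta<h-\delta$ has $p_\beta<e^{-2k}$. Their total probability is at most $4^ke^{-2k}\le1/k$. Using $|x_\beta|\le1$ for these outcomes and Eq. (5) for the others, we get

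$$
\mathbb E|x_\beta|^2\le w_\delta E(\mu)+1/k , \tag{18}
$$

where $\mathbb E$ averages over samples and outcomes.

Let $c$ be the mean of $\langle X_iX_j+Y_iY_j\rangle_\mu$ over pairs $i\ne j$. Then $I(\mu)\le(1-1/N)c+4/N$. Regard $x_\beta$ as the transverse polarization vector $\mathbf x_\beta$, and set $\boldsymbol\xi=(2/k)\sum_j\mathbf e_j$. Counting pairs gives

$$
\mathbb E|\boldsymbol\xi|^2=\frac4k+\Big(1-\frac1k\Big)c,\qquad \mathbb E\,\boldsymbol\xi\cdot\mathbf x_\beta=\Big(1-\frac kN\Big)c .
$$

For $c\ge0$, the inequality $|\mathbf x_\beta|^2\ge2\boldsymbol\xi\cdot\mathbf x_\beta-|\boldsymbol\xi|^2$ yields $\mathbb E|x_\beta|^2\ge(1-2k/N)I-5/k$. For $c<0$ this holds trivially. Combining it with Eq. (18),

$$
(1-\delta^2/4)\,I(\mu)\le w_\delta E(\mu)+6/k . \tag{19}
$$

The relaxation term in Eq. (8) is positive only if $0<r_*<\zeta$. In that case, concavity of $w$ gives $w_\delta\le w(\phi(r_*))+\delta|w'(\phi(r_*))|$. From Eq. (4) and $K(r_*)\ge r_*$,

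$$
|w'(\phi(r_*))|\,K(r_*)(1-r_*)=\frac{r_*-K(r_*)(1-r_*^2)}{K(r_*)^2(1+r_*)}\le1 .
$$

Thus $w_\delta K(r_*)(\zeta-r_*)\le\sigma^2/4+\delta$ in all cases.

Now evolve each component of a minimizing decomposition of $\rho(t)$ by Eq. (1). The evolved components still decompose $\rho$, so the upper right derivative of $\mathcal V$ is at most $\sum_\alpha p_\alpha\dot f(\mu_\alpha)$. Each term is bounded by Eqs. (8) and (19), and $I$ is linear in the state. Being convex, $\mathcal V$ is locally Lipschitz on strictly positive states, so the inequality can be integrated. With $\mathcal V(\rho(0))\le r_0^2/2$ and $\mathcal V\ge V(-\delta)\ge-2\delta$, the result is

$$
\Big(1-\frac{\delta^2}4\Big)\gamma_\varphi\int_0^TI\,dt\le\frac{r_0^2}2+2\delta+\Big[\gamma_1\Big(\frac{\sigma^2}4+\delta\Big)+\frac{48\gamma_\varphi}{N\delta^2}+2\Gamma\Big]T . \tag{20}
$$

At fixed $g$, widths, and $T$, the choice $\delta\sim N^{-1/3}$ leaves corrections of order $N^{-1/3}$, uniformly over Hamiltonians. The photon flux is $\Gamma\langle S^+S^-\rangle=Ng\gamma_2I/2$. So, for $\gamma_1=0$ and large $N$, the mean number of emitted photons is at most $Ngr_0^2/4$ to leading order. The field (12) approaches this value when $T$ is long enough.

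For illustration, take the nuclear-spin parameters of Ref. [3]: $\gamma_1=10^{-5}$ s$^{-1}$, $\gamma_2=10^5$ s$^{-1}$, $\sigma=-1$, $r_0=1$, and $g=10^3$. Repeated inversion gives about 450 bursts of height at least $0.01$, while the optimum (14) is about 2475. With $A=10^{-4}$ and $\tau=10^{-5}$ s, the sustainable frequency is $\nu=0.025$ s$^{-1}$, and Eq. (15) limits the code to about $0.6$ bit per second. For $N=10^{22}$ and $\delta\approx10^{-3}$, the corrections in Eq. (20) are below one percent for all $T$.

These results apply to spins 1/2 with independent Markovian relaxation at fixed rates. Any broadening that echoes can reverse should be counted in $\hat H$ and not in $\gamma_\varphi$. Feedback conditioned on quantum measurements and a supply of fresh spins are outside the model. The bit rate refers to bursts that the receiver resolves without error.

In conclusion, a sharp entropy inequality fixes how much coherent radiation a relaxing spin sample can deliver under any Hamiltonian. It gives a criterion for which burst trains can be produced, the largest number of bursts from one polarization, and the asymptotically highest rate of the burst code. These limits are reached with a uniform field, so spin interactions and entanglement cannot raise them.

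**References**

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] N. Bloembergen and R. V. Pound, Phys. Rev. **95**, 8 (1954).

[3] V. I. Yukalov and E. P. Yukalova, Phys. Rev. Lett. **88**, 257601 (2002); cond-mat/0211188.

[4] V. I. Yukalov and E. P. Yukalova, *Coherent nuclear radiation*, cond-mat/0406502.

[5] W. Kersten et al., Phys. Rev. Lett. **131**, 043601 (2023); arXiv:2301.04100.

[6] H. Hara et al., arXiv:2603.26103.

[7] D. A. Lidar and S. Schneider, Quantum Inf. Comput. **5**, 350 (2005).

[8] M. Lapert, E. Assémat, S. J. Glaser, and D. Sugny, arXiv:1408.2996.

[9] W.-K. Mok, A. Asenjo-Garcia, T. C. Sum, and L.-C. Kwek, arXiv:2211.00668.

[10] C. C. Rusconi et al., arXiv:2604.24680.

[11] M. M. Wilde, arXiv:2609.23298, Sec. 9.2.

[12] Y. Liu and M. Xu, arXiv:2612.01765.

[13] Y. Polyanskiy and A. Samorodnitsky, J. Funct. Anal. **277**, 108280 (2019).

[14] S. Beigi, J. Math. Phys. **62**, 122201 (2021).

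[15] A. D. Wyner and J. Ziv, IEEE Trans. Inf. Theory **19**, 769 (1973).

[16] P. E. Frenkel, Quantum **7**, 1102 (2023); arXiv:2208.12194.

[17] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

[18] S. Das, S. Khatri, G. Siopsis, and M. M. Wilde, J. Math. Phys. **59**, 012205 (2018).

[19] E. H. Lieb and M. B. Ruskai, J. Math. Phys. **14**, 1938 (1973).

[20] F. Carollo and I. Lesanovsky, arXiv:2009.13932 and arXiv:2403.17163.

[21] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).
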